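# How Strong Must Instruments Be for One of Many Endogenous Regressors?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instrumental variable (IV) analyses often include many endogenous regressors when only one coefficient is of interest. Practitioners then check the conditional instrument strength of that regressor, but the strength required when the other regressors are weakly identified has not been determined. We determine it in the normal reduced-form model with known, possibly heteroskedastic and correlated, errors. With $p$ instruments, $2\le K\le p$ regressors, a bounded coefficient vector and conditional concentration parameter at least $\lambda$, the minimax mean squared error for one coefficient is of order
$$\min\Big\{1,\ \frac{\sqrt{pK}}{\lambda\log^2K}\Big\}.$$
No sparsity, rank or eigenvalue condition is imposed. The optimal estimator builds on the spectral regularization of Wu, Kang and Ye, with a correction for the number of regressors. It does not use $\lambda$. We also construct a confidence interval that is valid for every first stage and has the optimal length for every $\lambda$. The same arguments give the minimax rate for a synthetic control problem with no factor assumptions.

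## 1 Introduction

### 1.1 One coefficient among many endogenous regressors

The exclusion restriction often becomes credible only after further endogenous regressors enter the model. In multivariable Mendelian randomization, for example, many traits may be added to close the pathways that bypass the exposure of interest. Their coefficients are nuisance parameters, and the instruments may say little about them. The usual safeguard is the conditional $F$-statistic of the regressor of interest (Sanderson and Windmeijer, 2016).

With one regressor, the required strength is known: consistent estimation is possible when the concentration parameter $\lambda$ satisfies $\lambda/\sqrt p\to\infty$ (Chao and Swanson, 2005), and this condition cannot be weakened (Mikusheva and Sun, 2022). With several regressors, two further difficulties arise. First, a nuisance direction can be too weak to estimate and still strong enough to bias the target. Second, first-stage noise accumulates with the number of regressors. We ask how accurately one coefficient can be estimated when only its own conditional strength is controlled. To our knowledge, this question has been open even for two regressors.

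### 1.2 Related work and our contributions

Three lines of work bear on the question.

(a) *Many-instrument theory* (Bekker, 1994; Hansen et al., 2008; Newey and Windmeijer, 2009) fixes $K$ and requires every direction of the coefficient vector to be sufficiently identified. Belloni et al. (2022) let $K$ grow under sparsity.

(b) *Identification-robust subvector tests* (Guggenberger et al., 2012; Antoine and Lavergne, 2026) control size under weak nuisance parameters, but do not determine the best precision as a function of $p$, $K$ and $\lambda$.

(c) *Inference on identified functionals of unidentified functions* is studied by Bennett et al. (2022) and, with many weak instruments, by Bibaut et al. (2024). These papers give sufficient conditions.

Our starting point is Wu, Kang and Ye (2024). They subtract the noise from the first-stage Gram matrix and replace the resulting indefinite matrix $A$ by $R_\phi(A)=A+\phi A^{-1}$ before inverting it. For fixed $K$ they prove asymptotic normality when the smallest concentration eigenvalue is much larger than $\sqrt p$. They also show that a large conditional $F$-statistic does not protect the inverse-variance weighted estimator. We use their regularization in the regime that their condition excludes, where $A$ may have any number of eigenvalues at or below the noise level.

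Several of our tools are borrowed. The corrected shift in Section 5.1 is the empirical form of the equation of Dozier and Silverstein (2007), used in contour integrals as in Vallet et al. (2012). Our polynomial is a classical Chebyshev filter for inverse problems (Engl et al., 1996). Pairing polynomial approximation with moment matching follows Cai and Low (2011). For regression with exogenous covariates, Kong and Valiant (2018) use polynomial approximation to estimate a functional when the Gram matrix cannot be inverted, and Lu (2026) studies optimal rates for linear functionals.

Our contributions are as follows. First, we prove a lower bound that applies to all estimators and confidence intervals (Theorem 1). Second, we attain it with a spectral-regularized estimator (Theorem 2 and Corollary 1). Hence uniformly consistent estimation is possible if and only if
$$\lambda\log^2K/\sqrt{pK}\to\infty .$$
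Third, we give an identification-robust interval that attains the optimal length without knowledge of $\lambda$ (Theorem 3).

## 2 Notation and setup

We observe reduced-form estimates
$$X=G+E\in\mathbb R^{p\times K},\qquad y=G\beta+\epsilon\in\mathbb R^p,\tag{1}$$
and the target is $\theta=a^T\beta$ for a given unit vector $a$. The matrix $G$ is unknown and nonrandom, and $M=G^TG$ is the concentration matrix.

With individual-level data, $X$ and $y$ are the coefficients of the regressors and of the outcome on orthonormalized instruments. In Mendelian randomization, their rows are standardized variant–exposure and variant–outcome associations.

**Assumption 1.** (i) The entries of $(E,\epsilon)$ are jointly normal with mean zero and known covariance matrix $\Omega$. (ii) $\kappa I\preceq\Omega\preceq I$ for a constant $\kappa>0$. (iii) $\|\beta\|\le1$.

Part (i) is the standard normal model for weak instruments (Andrews et al., 2019). It permits heteroskedasticity, dependence across instruments and overlapping samples. Other fixed bounds in (ii) and (iii) change only constants.

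It suffices to treat $\Omega=I$. For upper bounds, we add independent noise with covariance $I-\Omega$. For lower bounds, the data can be generated from data with covariance $\kappa I$, and rescaling changes $M$ by the factor $1/\kappa$. **From here on, $\Omega=I$.**

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|Z\|_{L^q}=(\mathbb E\|Z\|^q)^{1/q}$. Standard basis vectors are $\mathsf e_j$. The constants $c,C>0$ are absolute when $\Omega=I$, and depend on $\kappa$ in general. Except in Proposition 1 and Section 5.4, we assume $2\le K\le p$.

## 3 Conditional instrument strength

Define the conditional concentration parameter by
$$\lambda_a^{-1}=\min\{\|w\|^2:G^Tw=a\},$$
with $\lambda_a=0$ if no such $w$ exists. For $a=\mathsf e_1$, it is the residual sum of squares of the first column of $G$ on the other columns. It is therefore the population quantity behind the conditional $F$-statistic. It is also the finite-dimensional form of the condition of Severini and Tripathi (2012) for regular estimation of a functional.

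Let $\mathcal P(\lambda)=\{(G,\beta):\lambda_a\ge\lambda,\ \|\beta\|\le1\}$ and
$$\Delta(\lambda)=\min\Big\{1,\frac{\sqrt{pK}}{\lambda\log^2K}\Big\}.$$
The class $\mathcal P(\lambda)$ places no restriction on the smallest eigenvalue of $M$.

**Example 1.** Let $K=2$, $a=\mathsf e_1$ and
$$G=\begin{pmatrix}\sqrt{2\lambda}&\tau\\0&g\end{pmatrix},\qquad g\in\mathbb R^{p-1},\quad \|g\|\ge\tau .$$
Then $\lambda_a\ge\lambda$. The two vectors $\beta=\pm\frac12(-\tau/\sqrt{2\lambda},1)^T$ give $G\beta=\pm(0,g^T/2)^T$. Telling them apart means finding the sign of the correlation between two noisy copies of $g$, which is hard when $\|g\|^2$ is small relative to $\sqrt p$. This suggests a squared error of order $\sqrt p/\lambda$. For large $\lambda$, that is far above the usual one-regressor variance $1/\lambda+p/\lambda^2$.

## 4 A lower bound for all procedures

**Theorem 1.** *For every $\lambda>0$ and every estimator $\tilde\theta$,*
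$$\sup_{\mathcal P(\lambda)}\mathbb E(\tilde\theta-\theta)^2\ge c\,\Delta(\lambda).$$
*Every confidence interval with coverage at least $0.9$ on $\mathcal P(\lambda)$ has worst-case expected length at least $c\,\Delta(\lambda)^{1/2}$.*

The proof, in Section S2, reduces the problem to the following statement, which is symmetric in rows and columns.

**Proposition 1.** *For all $p,K\ge1$, there are a number*
$$\tau\ge c\,(pK)^{1/4}/\log\{2\min(p,K)\}$$
*and priors $\pi_+,\pi_-$ on triples $(G,w,\beta)$ with the following properties.*

*(i) Under $\pi_\pm$, $\|w\|\le1$, $\|\beta\|\le1$ and $w^TG\beta=\pm\tau$.*

*(ii) The two induced laws of $(G+E,\ G\beta+\epsilon,\ G^Tw+\epsilon')$, with independent standard normal errors, are within total variation distance $1/5$.*

The least favorable $G$ has rank of order $\log K$. Thus a few weak nuisance directions of unknown orientation already produce the full cost of $K$ regressors.

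## 5 Spectral-regularized estimation with many regressors

### 5.1 Correcting the shift

For a symmetric matrix $A$,
$$R_\phi(A)^{-1}=A(A^2+\phi I)^{-1}=\operatorname{Re}\,(A-i\sqrt\phi\,I)^{-1}.$$
The estimator of Wu, Kang and Ye is therefore $\operatorname{Re}Q(i\sqrt\phi)X^Ty$, where
$$Q(\zeta)=\{X^TX-(p+\zeta)I\}^{-1}.$$
The imaginary shift bounds the inverse for every realization of the data. Our upper bounds rest on this property.

When $K$ is large, subtracting $pI$ removes only the first-order effect of the noise. The sample shift $\zeta$ then acts as a different shift on $M$, which can be computed from the data:
$$\hat\omega(\zeta)=(1+\hat\delta)\{\zeta+K+(p+\zeta)\hat\delta\},\qquad\hat\delta=\operatorname{tr}Q(\zeta).\tag{2}$$

Fix $\rho=100\sqrt{pK}$ and $\phi=\rho^2$. Let $\mathcal C$ be the counterclockwise circle $|\zeta-i\rho|=\rho/2$, and define
$$s_a^2=a^T(M+pI)(M^2+\phi I)^{-1}a .$$
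This is a regularized form of the usual many-instrument variance. In the next proposition and in Theorem 2, $a$ and $\beta$ are arbitrary vectors and $\epsilon\sim N(0,\nu^2I)$. Model (1) has $\nu=1$.

**Proposition 2.** *For every $G$ and every $\zeta\in\mathcal C$,*
$$\big\|a^TQX^Ty-a^T(M-\hat\omega I)^{-1}M\beta\big\|_{L^2}\le C(\nu+\|\beta\|)s_a,\tag{3}$$
$$\big\|a^TQa/(1+\hat\delta)-a^T(M-\hat\omega I)^{-1}a\big\|_{L^2}\le Cp^{-1/2}s_a^2.\tag{4}$$

So each regularized estimate targets a population quantity with a known shift, and different shifts can be combined.

Call $r$ a *filter* if it is a real rational function with poles only at $\pm i\rho$, with $r(0)=1$ and $r(\infty)=0$. Put $\psi(\mu)=\{1-r(\mu)\}/\mu$ and define
$$\hat\beta_r=\operatorname{Re}\frac1{\pi i}\oint_{\mathcal C}\psi\{\hat\omega(\zeta)\}\,\hat\omega'(\zeta)\,Q(\zeta)X^Ty\,d\zeta.\tag{5}$$
The integrand is obtained from one singular value decomposition of $X$.

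For the basic filter $r_0(\mu)=\phi/(\mu^2+\phi)$, we have $\psi(\mu)=R_\phi(\mu)^{-1}$. Then (5) equals $\operatorname{Re}Q(\hat\zeta)X^Ty$, where $\hat\zeta$ is the unique solution of $\hat\omega(\hat\zeta)=i\rho$ inside $\mathcal C$. This is the original estimator with its centering and tuning parameter adjusted.

The optimal filter uses a polynomial in the regularized inverse. Let $P_L$ be the polynomial of degree $L$ defined by
$$P_L(\sin^2x)=\frac{\sin\{(2L+1)x\}}{(2L+1)\sin x},$$
and set
$$r_L(\mu)=r_0(\mu)\,P_L\{2\rho R_\phi(\mu)^{-1}\},\qquad L=\lfloor(\log K)/20\rfloor.\tag{6}$$

### 5.2 Risk of the estimator

Let $\mathcal A=\{\omega:\rho/4\le|\omega-i\rho|\le3\rho/4\}$ and $\|r\|_*=1+\sup_{\mathcal A}|r|$.

**Theorem 2.** *For every $G$, $\beta$, $a$ and every filter $r$,*
$$\big\|a^T\hat\beta_r-a^T\{I-r(M)\}\beta\big\|_{L^2}\le C\|r\|_*(\nu+\|\beta\|)s_a,$$
*and $\|\hat\beta_r\|_{L^2}\le C\|r\|_*(\nu+\|\beta\|)$.*

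The theorem needs no identification condition. The filter alone determines the bias $a^Tr(M)\beta$.

**Corollary 1.** *Let $\hat\theta$ be $a^T\hat\beta_{r_L}$ truncated to $[-1,1]$. Under Assumption 1, $\mathbb E(\hat\theta-\theta)^2\le C\Delta(\lambda_a)$ for every $G$. Consequently,*
$$\inf_{\tilde\theta}\sup_{\mathcal P(\lambda)}\mathbb E(\tilde\theta-\theta)^2\asymp\Delta(\lambda).$$

The basic filter $r_0$ already gives this rate without the factor $\log^2K$. The polynomial recovers that factor, and Theorem 1 shows that no further gain is possible.

When the target avoids the weak directions, a much faster rate is available.

**Corollary 2.** *Fix $\eta>0$ and an integer $k$ with $(2k-1)\eta\ge1/2$. Suppose that $a$ lies in the span of eigenvectors of $M$ with eigenvalues at least $K^\eta\sqrt{pK}$. Under Assumption 1, the filter $r=r_0^k$ gives*
$$\mathbb E(a^T\hat\beta_r-\theta)^2\le C_k\,a^T\{M^++p(M^+)^2\}a,$$
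*where $M^+$ is the pseudoinverse and $C_k$ depends only on $k$ and $\kappa$.*

This is the order of the classical fixed-$K$ variance, however weak the remaining directions are.

### 5.3 An identification-robust confidence interval

The bias is at most $\|r_L(M)a\|$, and (4) allows us to estimate an upper bound for it. Define
$$q(\mu)=r_L(\mu)^2+\frac{\rho(\mu+\rho)}{(2L+1)^2(\mu^2+\phi)},\qquad
\hat S=\operatorname{Re}\frac1{\pi i}\oint_{\mathcal C}q(\hat\omega)\,\hat\omega'\,\frac{a^TQa}{1+\hat\delta}\,d\zeta .$$
Let $\mathcal I$ be the interval $a^T\hat\beta_{r_L}\pm2\max(\hat S,0)^{1/2}$, intersected with $[-1,1]$.

**Theorem 3.** *Under Assumption 1, for every $G$,*
$$\Pr(\theta\notin\mathcal I)\le CK^{-1/5}\log^4(2K),\qquad \mathbb E|\mathcal I|\le C\Delta(\lambda_a)^{1/2}.$$
*For each $\alpha\in(0,1)$, there is also a randomized interval with coverage at least $1-\alpha$ for all $2\le K\le p$ and all $G$, and with expected length at most $C_\alpha\Delta(\lambda_a)^{1/2}$.*

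By Theorem 1, knowing a lower bound on $\lambda_a$ would not improve the worst-case order of the length.

### 5.4 Extensions

One coefficient can be identified even when there are more regressors than instruments.

The same structure also appears in synthetic control (Arkhangelsky et al., 2021; Hirshberg, 2021). Consider a panel with $N_0$ control units, $N_1$ treated units, $T_0$ periods before treatment and $T_1$ after. Untreated outcomes equal a mean matrix plus independent standard normal errors, and the treated post-treatment block is missing. Let $G$ be the block of means for the controls before treatment. Assume that:

- the average pre-treatment mean row of the treated units is $w^TG$, with $\|w\|^2\le1/N_1$;
- the average post-treatment mean column of the controls is $G\beta$, with $\|\beta\|^2\le1/T_1$;
- the average mean of the missing block is $w^TG\beta$.

**Corollary 3.** *(i) In model (1) with $2\le p<K$, the minimax mean squared error over $\mathcal P(\lambda)$ is of order $\min\{1,\sqrt{pK}/(\lambda\log^2p)\}$.*

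*(ii) In the panel model with $N_0,T_0\ge2$, the minimax mean squared error for $w^TG\beta$ is of order*
$$\frac{\sqrt{N_0T_0}}{N_1T_1\log^2\min(N_0,T_0)}.$$

Part (ii) assumes neither low rank nor strong factors. For comparison, the squared operator norm of the noise gives the scale $\max(N_0,T_0)/(N_1T_1)$, which is polynomially larger when one side of the panel is polynomially longer than the other.

## 6 Discussion

Conditional strength alone is enough to estimate one coefficient, and the threshold is $\sqrt{pK}/\log^2K$. The same quantity governs the length of identification-robust intervals.

The results have limits. They assume normal reduced-form errors with known covariance, and the interval requires a bound on $\|\beta\|$. The constants were chosen to shorten the proofs. In particular, (6) gives $L=0$ at any realistic $K$, so the logarithm locates the statistical boundary and is not a tuning recommendation. We report no numerical experiments. Finally, the least favorable first stages are singular for large $K$. We have not determined the sharp rate under a lower bound on all eigenvalues of $M$.

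# Supplement

## S1 Notation, standard results and lemmas

Write $z=p+\zeta$ and $\Lambda=\sqrt{pK}$, so that $K\le\Lambda\le p$. Let $\Pi$ be the projection onto the column space of $G$. For $x\in\mathbb C^K$, put $m(x)=\|Gx\|+\sqrt p\|x\|$. Transposes do not conjugate.

We use four standard results.

**(F1)** For an $n\times k$ standard normal matrix with $k\le n$, each of the events $s_{\max}>\sqrt n+\sqrt k+t$ and $s_{\min}<\sqrt n-\sqrt k-t$ has probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001). In particular, the $L^8$ norms of $\|E\|$ and $\|E^TE-pI\|$ are at most $C\sqrt p$ and $C\Lambda$.

**(F2)** If $F$ is an $\ell$-Lipschitz function of a standard normal vector, then $\|F-\mathbb EF\|_{L^4}\le C\ell$.

**(F3)** If $\xi$ is standard normal and $F$ is a smooth vector field, then
$$\mathbb E|\xi^TF(\xi)-\operatorname{div}F(\xi)|^2\le\mathbb E\|F\|^2+\mathbb E\|\nabla F\|_F^2$$
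whenever the right side is finite (Bellec and Zhang, 2021). For complex $F$, apply this to the real and imaginary parts.

**(F4)** Two centered bivariate normal laws with the same variances and correlations $\pm\varrho$ have Kullback–Leibler divergence $2\varrho^2/(1-\varrho^2)$.

Let $\mathcal D$ be the disc $|\omega-i\rho|\le3\rho/4$. For $\omega\in\mathcal D$ and $\mu\ge0$,
$$|\mu-\omega|\asymp\mu+\rho,\qquad\text{and hence}\qquad m\{(M-\omega I)^{-1}a\}\le Cs_a.\tag{S1}$$

**Lemma S1.** *For every $X$ and $\zeta\in\mathcal D$,*
$$\|Q\|\le4/\rho,\qquad\|XQ\|\le CK^{-1/2},\qquad\|XQX^T\|\le C\sqrt{p/K},$$
$$|\hat\delta|\le1/25,\qquad|\hat\omega-\zeta|\le\rho/4 .$$
*The curve $\hat\omega(\mathcal C)$ lies in $\mathcal A$ and winds once around $i\rho$. For $\zeta\in\mathcal C$, we have $|\hat\omega'|\le2$ and $\|\hat\omega-\mathbb E\hat\omega\|_{L^4}\le C\sqrt p$.*

*Proof.* The bound on $\|Q\|$ follows from $\operatorname{Im}\zeta\ge\rho/4$. Since $|z|\le p+2\rho\le Cp$,
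$$\|XQ\|^2\le\|Q\|+|z|\|Q\|^2\le C/K,\qquad\|XQX^T\|\le1+|z|\|Q\|\le C\sqrt{p/K}.$$

Next, $|\hat\delta|\le4K/\rho\le1/25$, and
$$|K+z\hat\delta|\le9K+4pK/\rho\le0.1\rho .$$
Therefore
$$|\hat\omega-\zeta|=|(1+\hat\delta)(K+z\hat\delta)+\zeta\hat\delta|\le0.104\rho+0.08\rho\le\rho/4 .$$
This gives the location and the winding number of $\hat\omega(\mathcal C)$. Cauchy's estimate on discs of radius $\rho/4$ gives $|\hat\omega'-1|\le1$ on $\mathcal C$.

Finally, the gradient of $\hat\delta$ in $X$ is $-2XQ^2$. Its Frobenius norm is at most $2\sqrt K\|XQ\|\|Q\|\le C/\rho$. Also $|\partial\hat\omega/\partial\hat\delta|\le Cp$. Thus $\hat\omega$ is Lipschitz in $X$ with constant $Cp/\rho\le C\sqrt p$, and (F2) applies. ∎

For the next two lemmas, fix $\zeta\in\mathcal C$, $y_0\in\mathbb R^p$ and $b\in\mathbb R^K$, and define
$$f=Q(X^Ty_0+b),\qquad u=y_0-Xf,\qquad H=\|f\|_{L^4}+p^{-1/2}\|u\|_{L^4}.$$

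**Lemma S2.** *(i) If $y_0=G\beta$ and $b=0$, then $H\le C\|\beta\|$.*

*(ii) If $y_0=0$ and $b=a$, then $H\le Cp^{-1/2}s_a$.*

*Proof.* Put $J(t)=\|Qt\|+p^{-1/2}\|XQt\|$. Lemma S1 gives $J(t)\le C\|t\|/\Lambda$.

For $\xi\in\mathbb C^p$, write $G^T\xi=X^T\Pi\xi-E^T\Pi\xi$. Lemma S1 then gives
$$J(G^T\xi)\le CK^{-1/2}(1+\|E\|/\sqrt p)\,\|\Pi\xi\| .$$
For fixed $x$, we have $\|\Pi Ex\|_{L^8}\le C\sqrt K\|x\|$. By Hölder's inequality and (F1),
$$\|J(G^TEx)\|_{L^4}+\|J\{(E^TE-pI)x\}\|_{L^4}+\|J(\rho x)\|_{L^4}\le C\|x\|.\tag{S2}$$

In case (i),
$$f-\beta=-Q\{G^TE\beta+(E^TE-pI)\beta-\zeta\beta\},\qquad u=-E\beta-X(f-\beta).$$
The claim follows from (S2) and $\|E\beta\|_{L^4}\le C\sqrt p\|\beta\|$.

In case (ii), let $x=(M-\zeta I)^{-1}a$. Expanding $X^TX$ gives
$$f=x-Q\{G^TEx+(E^TE-pI)x+E^TGx\}.$$
We have $\|E^TGx\|_{L^4}\le C\sqrt K\|Gx\|$ and $\|Xx\|_{L^4}\le Cm(x)$. With (S2), this gives $H\le Cp^{-1/2}m(x)$. Now use (S1). ∎

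**Lemma S3.** *For every fixed $x\in\mathbb C^K$,*
$$\big\|x^T(M-\hat\omega I)f-x^TG^Ty_0-(1+\hat\delta)x^Tb\big\|_{L^2}\le C\,m(x)H .$$

*Proof.* By linearity, we may take $x$ real. Put $g=Gx$ and $W=I-XQX^T$. Then
$$\operatorname{tr}W=p-K-z\hat\delta,\qquad\|W\|_F\le\sqrt p+\sqrt K\|XQX^T\|\le C\sqrt p .$$
Differentiating $(X^TX-zI)f=X^Ty_0+b$ with respect to $E_{jk}$ gives
$$\partial_{jk}f=Q\mathsf e_k\,u_j-QX^T\mathsf e_j\,f_k,\qquad\partial_{jk}u=-W\mathsf e_j\,f_k-XQ\mathsf e_k\,u_j .$$

Apply (F3) to $f$ as a function of $E^Tg/\|g\|$, conditionally on the remaining Gaussian coordinates. The Jacobian has Frobenius norm at most
$$\|Q\|_F\|u\|+\|XQ\|\|f\|\le C(p^{-1/2}\|u\|+\|f\|).$$
Hence
$$g^TEf=\hat\delta\,g^Tu-f^TQX^Tg+S_1,\qquad\|S_1\|_{L^2}\le C\|g\|H.\tag{S3}$$

Apply (F3) in the same way to $u$ as a function of $Ex/\|x\|$. The Jacobian has Frobenius norm at most $\|W\|_F\|f\|+\|XQ\|\|u\|$. Hence
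$$x^TE^Tu=-(\operatorname{tr}W)\,x^Tf-u^TXQx+S_2,\qquad\|S_2\|_{L^2}\le C\sqrt p\,\|x\|H.\tag{S4}$$
These identities are trivial if $g=0$ or $x=0$, respectively.

We now compute $g^Tu$ in two ways. From $u=y_0-Gf-Ef$ and (S3),
$$(1+\hat\delta)g^Tu=g^Ty_0-x^TMf+f^TQX^Tg-S_1 .$$
From $g=Xx-Ex$, $X^Tu=-b-zf$ and (S4),
$$g^Tu=-x^Tb-(\zeta+K+z\hat\delta)x^Tf+u^TXQx-S_2 .$$
Eliminating $g^Tu$ and using (2) shows that the quantity in the lemma equals
$$f^TQX^Tg-S_1-(1+\hat\delta)(u^TXQx-S_2).$$
By Lemma S1, each term has $L^2$ norm at most $Cm(x)H$. ∎

## S2 Proofs of the lower bounds

### S2.1 Proof of Proposition 1

The statement is invariant under transposition, so assume $K\le p$. Write $X=G+E$, $y=G\beta+\epsilon$ and $h=G^Tw+\epsilon'$. Let $K_0$ be a large absolute constant, fixed at the end of the proof.

**The case $K<K_0$.** Let $G=g\mathsf e_1^T$, where $g\sim N(0,\sigma^2I_p)$ and $\sigma^2=c_1p^{-1/2}$. Put
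$$\tau=\sigma\sqrt{c_2p},\qquad w=\tau g/\|g\|^2,\qquad\beta=\pm\mathsf e_1 .$$
Then $w^TG\beta=\pm\tau$, and $h=\tau\mathsf e_1+\epsilon'$ has the same law under both signs.

The pairs $(X_{j1},y_j)$ are independent and normal with correlation $\pm\sigma^2/(1+\sigma^2)$. By (F4), the two laws of the data have divergence at most $3c_1^2$ for small $c_1$.

The event $\|w\|>1$ has probability $\Pr(\chi_p^2<c_2p)\le\sqrt{ec_2}$ for small $c_2$. Condition both priors on its complement and take $c_1,c_2$ small. Pinsker's inequality gives (ii). Since $K<K_0$, the number $\tau\asymp p^{1/4}$ has the required order.

**The case $K\ge K_0$.** We proceed in five steps.

*Step 1: weights with vanishing moments.* Let $\ell=\lceil\log K\rceil$ and $\bar\mu=\Lambda/60$. For $j=0,\dots,\ell$, define
$$\mu_j=\bar\mu\sin^2\frac{(2j+1)\pi}{4\ell+2},\qquad\gamma_j=\prod_{k\ne j}\frac{\mu_k}{\mu_k-\mu_j}.$$
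By Lagrange interpolation, $\sum_j\gamma_jP(\mu_j)=P(0)$ for every polynomial $P$ of degree at most $\ell$. The sign of $\gamma_j$ is $(-1)^j$, and
$$P_\ell(\mu_j/\bar\mu)=\frac{(-1)^j\sqrt{\bar\mu}}{(2\ell+1)\sqrt{\mu_j}} .$$
Taking $P$ to be $1$, the monomials, and $P_\ell(\cdot/\bar\mu)$ gives
$$\sum_j\gamma_j=1,\qquad\sum_j\gamma_j\mu_j^k=0\quad(1\le k\le\ell),\qquad\sum_j\frac{|\gamma_j|}{\sqrt{\mu_j}}=\frac{2\ell+1}{\sqrt{\bar\mu}}.\tag{S5}$$

Set $\tau=\sqrt{\bar\mu}/(4\ell+2)$, which has the required order, and
$$\alpha_j=(-1)^j\big(\tau|\gamma_j|\sqrt{\mu_j}/p\big)^{1/2},\qquad\eta_j=\big(\tau|\gamma_j|\,p/\sqrt{\mu_j}\big)^{1/2}.$$
Then $\alpha_j\eta_j=\tau\gamma_j$, and (S5) gives
$$\alpha^T\eta=\tau,\qquad\sum_jp\,\alpha_j^2/\mu_j=\sum_j\eta_j^2/p=1/2.\tag{S6}$$

*Step 2: a prior with a Gaussian posterior.* The construction resembles the replacement of a spherical constraint by a Gaussian weight in spin glass theory (Baik and Lee, 2016).

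Let $z_j=p+\Lambda^2/\mu_j$ and $\mathcal G=\{X:\|X^TX-pI\|\le15\Lambda\}$. Let $U$ and $V$ have columns $u_j\in\mathbb R^p$ and $v_j\in\mathbb R^K$, for $j=0,\dots,\ell$. Define a law $\mathbb Q$ of $(X,U,V)$ with density proportional to
$$1_{\mathcal G}(X)\exp\Big\{-\tfrac12\|X\|_F^2+\sum_ju_j^TXv_j-\tfrac12\sum_j\big(\|u_j\|^2+z_j\|v_j\|^2\big)\Big\}.$$
On the compact set $\mathcal G$, the eigenvalues of $(z_jI-X^TX)^{-1}$ lie between $\frac45\mu_j/\Lambda^2$ and $\frac43\mu_j/\Lambda^2$. So the density is integrable. Completing squares gives two conditional laws.

(a) Given $(U,V)$, the matrix $X$ is distributed as $UV^T+E$ conditioned on $\mathcal G$.

(b) Given $X$, the $v_j$ are independent with $v_j\sim N\{0,(z_jI-X^TX)^{-1}\}$. Moreover $U=XV+\Xi$, where $\Xi$ is an independent standard normal matrix.

*Step 3: the constraints.* Let $D=\operatorname{diag}(\mu_j/p)$, and let $\mathcal E$ be the event
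$$\tfrac12D\preceq V^TV\preceq2D,\qquad\tfrac p2I\preceq U^TU\preceq6pI .$$
We show that $\mathbb Q(\mathcal E^c)\le C\ell^2/K$, working conditionally on $X$.

By (b), the matrix $D^{-1/2}V^TVD^{-1/2}$ has a diagonal mean with entries in $[4/5,4/3]$. Each of its entries has variance at most $C/K$. Chebyshev's inequality in Frobenius norm gives the bounds on $V^TV$.

Let $\Pi'$ project onto the orthogonal complement of the columns of $XV$. Its rank is at least $p-\ell-1$, and $U^TU\succeq\Xi^T\Pi'\Xi$. The same argument gives $\Xi^T\Pi'\Xi\succeq pI/2$ and $\|\Xi\|^2\le2p$, outside an event of probability $C\ell^2/p$. Also $\|XV\|^2\le16p\cdot2\bar\mu/p\le p$, so $\|U\|^2\le6p$.

On $\mathcal E$, define
$$G=UV^T,\qquad\beta=\pm V(V^TV)^{-1}\alpha,\qquad w=U(U^TU)^{-1}\eta .$$
Let $\pi_\pm$ be the laws of these triples under $\mathbb Q(\cdot\mid\mathcal E)$. We have $G\beta=\pm U\alpha$ and $G^Tw=V\eta$. By (S6), $w^TG\beta=\pm\tau$, $\|\beta\|\le1$ and $\|w\|\le1$. This proves (i).

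*Step 4: removing the truncation.* On $\mathcal E$, $\|G\|^2\le12\bar\mu\le\Lambda$. By (F1), with probability at least $1-3e^{-K/2}$, both $\|E^TE-pI\|\le8\Lambda$ and $\|\Pi E\|\le3\sqrt K$. In that case,
$$\|(G+E)^T(G+E)-pI\|\le\Lambda+6\sqrt{\Lambda K}+8\Lambda\le15\Lambda .$$

Let $\mathbb Q_\pm$ be the law of $(X,\ \pm U\alpha+\epsilon,\ V\eta+\epsilon')$ under $\mathbb Q$. By (a), the law of the data under $\pi_\pm$ is within total variation distance $C\ell^2/K+3e^{-K/2}$ of $\mathbb Q_\pm$.

*Step 5: comparing $\mathbb Q_+$ and $\mathbb Q_-$.* The marginal law of $X$ is the same under both. Given $X$, express $y$ and $h$ in its left and right singular bases, with singular values $d_1,\dots,d_K$.

By (b), the pairs $(y_k,h_k)$, $k\le K$, are independent and centered normal. The remaining coordinates of $y$ are independent of these pairs and have the same law under both signs. With $t_{jk}=(z_j-d_k^2)^{-1}>0$,
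$$\operatorname{cov}(y_k,h_k)=\pm d_k\tau\sum_j\gamma_jt_{jk},$$
$$\operatorname{var}(y_k)\ge d_k^2\sum_j\alpha_j^2t_{jk},\qquad\operatorname{var}(h_k)\ge\sum_j\eta_j^2t_{jk}.$$
The variances do not depend on the sign. By the Cauchy–Schwarz inequality, the correlation $\pm\varrho_k$ satisfies
$$|\varrho_k|\le\frac{|\sum_j\gamma_jt_{jk}|}{\sum_j|\gamma_j|t_{jk}} .$$

Put $x_k=(d_k^2-p)/\Lambda^2$. Then $|x_k\mu_j|\le1/4$ and $t_{jk}=\Lambda^{-2}\mu_j/(1-x_k\mu_j)$. By (S5), the first $\ell$ terms of the geometric series cancel, so
$$\sum_j\gamma_jt_{jk}=\sum_j\gamma_jt_{jk}(x_k\mu_j)^\ell .$$
Hence $|\varrho_k|\le4^{-\ell}$. By (F4), the divergence between $\mathbb Q_+$ and $\mathbb Q_-$ is at most $3K\,16^{-\ell}\le3/K$.

Together with Step 4 and Pinsker's inequality, this shows that the total variation distance in (ii) tends to zero as $K\to\infty$, uniformly in $p\ge K$. Choose $K_0$ so that it is at most $1/5$. ∎

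### S2.2 Proof of Theorem 1

After a rotation, $a=\mathsf e_1$. Draw $(G,w,\beta)$ from Proposition 1, applied with dimensions $(p-1)\times(K-1)$. Let $t=\frac12\min(1,\sqrt{2\lambda}/\tau)$, and define
$$G^\star=\begin{pmatrix}\sqrt{2\lambda}&w^TG\\0&G\end{pmatrix},\qquad\beta^\star=\begin{pmatrix}\mp t\tau/\sqrt{2\lambda}\\t\beta\end{pmatrix}.$$
Then $\|\beta^\star\|\le1$. The vector $w^\star=(1,-w^T)^T/\sqrt{2\lambda}$ satisfies $G^{\star T}w^\star=\mathsf e_1$ and $\|w^\star\|^2\le1/\lambda$. Thus $(G^\star,\beta^\star)\in\mathcal P(\lambda)$.

We have $G^\star\beta^\star=(0,\ t(G\beta)^T)^T$. The data in model (1) can therefore be generated from the data in Proposition 1 by rescaling and adding independent noise. So their two mixture laws are within total variation distance $1/5$.

The target equals $\mp\theta_0$, where $\theta_0=t\tau/\sqrt{2\lambda}$ and $\theta_0^2\ge c\Delta(\lambda)$. Any estimator has error at least $\theta_0$ with probability at least $2/5$ under one of the two mixtures. This proves the first claim.

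An interval with coverage $0.9$ contains both $\theta_0$ and $-\theta_0$ with probability at least $0.9+0.7-1=0.6$ under either mixture. This proves the second. ∎

## S3 Proofs of the upper bounds

### S3.1 Proof of Proposition 2

Let $\omega=\mathbb E\hat\omega$. It lies in $\mathcal D$ by Lemma S1 and convexity. Put $x=(M-\omega I)^{-1}a$, so that $m(x)\le Cs_a$ by (S1).

We have $x^T(M-\hat\omega I)f=a^Tf-(\hat\omega-\omega)x^Tf$. By Lemma S1, the last term has $L^2$ norm at most $C\sqrt p\|x\|H$. Lemma S3 therefore gives
$$\|a^Tf-x^TG^Ty_0-(1+\hat\delta)x^Tb\|_{L^2}\le Cs_aH.\tag{S7}$$
For any vector $t$, the resolvent identity gives
$$a^T(M-\hat\omega I)^{-1}t-x^Tt=(\hat\omega-\omega)\,x^T(M-\hat\omega I)^{-1}t.\tag{S8}$$

For (3), take $y_0=G\beta$, $b=0$ and $t=M\beta$. By Lemma S2(i), (S7) is at most $Cs_a\|\beta\|$. By (S1), $\|(M-\hat\omega I)^{-1}M\beta\|\le C\|\beta\|$, so (S8) obeys the same bound in $L^2$. The remaining term is $a^TQX^T\epsilon$. Its $L^2$ norm is $\nu\|XQa\|_{L^2}$, which is at most $C\nu s_a$ by Lemma S2(ii).

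For (4), take $y_0=0$ and $b=t=a$. By Lemma S2(ii), (S7) is at most $Cp^{-1/2}s_a^2$. The $L^2$ norm of (S8) is at most $C\sqrt p\|x\|^2\le Cp^{-1/2}s_a^2$. Since $|1+\hat\delta|\ge24/25$, the claim follows. ∎

### S3.2 Proof of Theorem 2

Let $F$ be a real rational function that vanishes at infinity and has poles only at $\pm i\rho$. It is the sum of its two principal parts, which are complex conjugates on the real line. By Lemma S1, the curve $\hat\omega(\mathcal C)$ lies in the upper half-plane and winds once around $i\rho$. The residue theorem therefore gives, for every $X$,
$$F(M)=\operatorname{Re}\frac1{\pi i}\oint_{\mathcal C}F(\hat\omega)\,\hat\omega'\,(M-\hat\omega I)^{-1}d\zeta.\tag{S9}$$

Take $F=\psi$, for which $\psi(M)M=I-r(M)$. Subtracting from (5), the error in the theorem equals
$$\operatorname{Re}\frac1{\pi i}\oint_{\mathcal C}\psi(\hat\omega)\,\hat\omega'\,\big\{a^TQX^Ty-a^T(M-\hat\omega I)^{-1}M\beta\big\}\,d\zeta .$$
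On $\mathcal C$, $|\psi(\hat\omega)\hat\omega'|\le8\|r\|_*/\rho$, and $\mathcal C$ has length $\pi\rho$. Minkowski's inequality and (3) prove the first claim.

The second claim follows in the same way from Lemma S2(i) and $\mathbb E\|QX^T\epsilon\|^2\le\nu^2K\,\mathbb E\|XQ\|^2\le C\nu^2$. ∎

### S3.3 Proofs of Corollaries 1 and 2

For $\mu\ge0$, the number $t=2\rho\mu/(\mu^2+\phi)$ lies in $[0,1]$, and $tP_L(t)^2\le(2L+1)^{-2}$. Hence
$$\sup_{\mu\ge0}\mu\,r_L(\mu)^2\le\frac{\rho}{2(2L+1)^2}.\tag{S10}$$

With $T_k$ the Chebyshev polynomials, $P_L(t)=(2L+1)^{-1}\sum_{|k|\le L}T_{|k|}(1-2t)$. Their recurrence gives $|P_L(t)|\le(3+4|t|)^L$ for complex $t$. On $\mathcal A$, we have $|r_0|\le3.2$ and $|t|\le11.2$. Therefore
$$\|r_L\|_*\le C\,48^L\le CK^{1/5}.\tag{S11}$$

Put $A_a=a^T(M+\rho I)^{-1}a$. Since $\max(1,p/\rho)\le\rho/K$,
$$s_a^2\le2\rho A_a/K.\tag{S12}$$

If $a=G^Tw$, then $a^TF(M)a\le\|w\|^2\sup_{\mu\ge0}\mu F(\mu)$ for every $F\ge0$. In particular, $A_a\le1/\lambda_a$. Theorem 2 and (S10)–(S12) now give
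$$\mathbb E(a^T\hat\beta_{r_L}-a^T\beta)^2\le\frac{C\rho(\nu+\|\beta\|)^2}{\lambda_a}\Big\{\frac1{(2L+1)^2}+K^{-3/5}\Big\}\le\frac{C(\nu+\|\beta\|)^2\sqrt{pK}}{\lambda_a\log^2K}.\tag{S13}$$
Truncation cannot increase the error and bounds it by 2. With Theorem 1, this proves Corollary 1.

For Corollary 2, note that $\|r_0^k\|_*\le1+3.2^k$. For $\mu\ge K^\eta\Lambda$,
$$r_0(\mu)^{2k}\le\frac{\phi}{\mu^2}\big(100K^{-\eta}\big)^{4k-2}\le C_k\frac p{\mu^2}.$$
So the squared bias is at most $C_k\,p\,a^T(M^+)^2a$. Also $s_a^2\le a^T\{M^++p(M^+)^2\}a$. Apply Theorem 2. ∎

### S3.4 Proof of Theorem 3

Let $S=a^Tq(M)a$. For $\mu\ge0$, the ratio $(\mu+\rho)/(\mu^2+\phi)$ lies between $1/(\mu+\rho)$ and $2/(\mu+\rho)$. With (S10), this gives
$$\|r_L(M)a\|^2+\frac{\rho A_a}{(2L+1)^2}\le S\le\frac{3\rho}{\lambda_a(2L+1)^2}.\tag{S14}$$

By (S11), $\sup_{\mathcal A}|q|\le CK^{2/5}$. Apply (S9) with $F=q$, and then use (4), (S12) and (S14):
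$$\|\hat S-S\|_{L^2}\le C\rho K^{2/5}p^{-1/2}s_a^2\le CK^{-1/10}\rho A_a\le CK^{-1/10}\log^2(2K)\,S .$$
Similarly, the error $Z=a^T\hat\beta_{r_L}-a^T\{I-r_L(M)\}\beta$ satisfies
$$\|Z\|_{L^2}\le CK^{1/5}s_a\le CK^{-3/10}\log(2K)\sqrt S .$$

By Chebyshev's inequality, both $\hat S\ge9S/16$ and $|Z|\le\sqrt S/2$ hold outside an event of probability $CK^{-1/5}\log^4(2K)$. When they hold,
$$|a^T\hat\beta_{r_L}-\theta|\le\|r_L(M)a\|+|Z|\le\tfrac32\sqrt S\le2\hat S^{1/2}.$$
This proves the coverage bound.

Also $\mathbb E|\mathcal I|\le4(\mathbb E|\hat S|)^{1/2}\le C\sqrt S$, and $|\mathcal I|\le2$. The length bound follows from (S14).

For the last claim, choose $K_\alpha$ so that the noncoverage bound is at most $\alpha$ for all $K\ge K_\alpha$. Append pure-noise rows and columns to the data until both dimensions are at least $K_\alpha$, and extend $a$ and $\beta$ by zeros. This preserves $\theta$ and $\lambda_a$, and changes $\Delta$ by a factor depending only on $\alpha$. ∎

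### S3.5 Proof of Corollary 3

(i) Proposition 1 holds for all dimensions, so the proof of Theorem 1 gives the lower bound with $\log p$ in place of $\log K$.

For the upper bound, write $a=G^Tw$ with $\|w\|^2\le1/\lambda$. Apply (5), with the filter (6), to the transposed problem. It has design $X^T$, noise-free response $a$ and coefficient vector $w$. Call the result $\hat w$, and estimate $\theta=(G\beta)^Tw$ by $y^T\hat w$, truncated to $[-1,1]$.

In the transposed problem, the vector $G\beta$ has conditional strength at least $1/\|\beta\|^2\ge1$. By (S13) with $\nu=0$,
$$\mathbb E\{(G\beta)^T(\hat w-w)\}^2\le\frac{C\sqrt{pK}}{\lambda\log^2p}.$$
Since $\epsilon$ is independent of $\hat w$, Theorem 2 and (S11) give $\mathbb E(\epsilon^T\hat w)^2\le Cp^{2/5}/\lambda$. This is at most a constant times the preceding bound.

(ii) Multiply the average treated row by $\sqrt{N_1}$ and the average post-treatment column by $\sqrt{T_1}$. This gives data $(X,y,h)$ as in Proposition 1, with $\|w\|\le1$, $\|\beta\|\le1$, and the target multiplied by $\sqrt{N_1T_1}$.

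For the lower bound, take all treated mean rows equal and all post-treatment mean columns equal. The averages are then sufficient, and Proposition 1 applies.

For the upper bound, transpose if necessary so that $K\le p$, and use $h^T\hat\beta_{r_L}$. The vector $a=G^Tw$ has $\lambda_a\ge1$, so (S13) bounds the error of $a^T\hat\beta_{r_L}$. The remaining term satisfies
$$\mathbb E(\epsilon'^T\hat\beta_{r_L})^2\le CK^{2/5}\le C\sqrt{pK}/\log^2K .$$
Dividing by $N_1T_1$ completes the proof. ∎
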